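# Mixing times for Gibbs fragmentation trees

Claude

*Autonomous unpublished manuscript*

We study the Markov chain that removes a random leaf from a fragmentation tree and reinserts it according to its conditional law. For uniform binary trees this is Aldous' chain on cladograms, recently shown to mix in order $n^2$ steps. We prove that the order $n^2$ is universal. It is the order of the relaxation time, the log-Sobolev time and the uniform mixing time for every beta-splitting model with $-2<\beta<\infty$, for every Poisson–Dirichlet model, and for every consistent model whose splitting rule is within constant factors of one of these. The proof reduces the tree to a single split. For trees with edge lengths, this reduction gives the spectral gap of every consistent Markovian model exactly.

## 1. Introduction

A consistent model for random trees comes with a natural dynamics: remove a leaf and put it back by the growth rule of the model. We ask how long this procedure takes to forget its initial tree. The setting is that of McCullagh, Pitman and Winkel [21].

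A *fragmentation* of a finite set $B$ is a collection of non-empty subsets of $B$, called vertices, that contains $B$ and all singletons and in which any two sets are nested or disjoint. Ordered by inclusion, it is a rooted tree. Its *restriction* to $S\subset B$ consists of the non-empty intersections of its vertices with $S$. By a *model*, we mean a family of exchangeable random fragmentations $T_B$ that is

- *Markovian*: the children of the root form the partition $\pi$ with probability $p(\pi)$, a symmetric function of the block sizes, and given $\pi$ the subtrees are independent and distributed according to the model;
- *consistent*: the restriction of $T_B$ to $S$ has the law of $T_S$.

Define $\lambda_1=0$, $\lambda_2=1$ and $\lambda_{s+1}(1-p(s,1))=\lambda_s$ for $s\ge2$. The *splitting rates* are $\kappa(\pi)=\lambda_{\#B}\,p(\pi)$, for partitions $\pi$ of $B$ other than the trivial partition $\mathbf 1=\{B\}$. They are the rates of a homogeneous fragmentation process [6, 16]. Consistency says ([21], (14) and (16)) that

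$$\kappa(\sigma)=\sum_{\pi:\,\pi|_S=\sigma}\kappa(\pi)\qquad\text{for every non-trivial partition }\sigma\text{ of }S\subset B.\tag{1}$$

A model is *Gibbs* if $p(n_1,\dots,n_k)$ is proportional, for fixed $n_1+\dots+n_k$, to $a(k)\prod_jw(n_j)$. We write $(x)_m=x(x+1)\cdots(x+m-1)$.

**Proposition 1** ([21], Theorem 8)**.** *Apart from the recursive coupon collector models and the deterministic split into singletons, the Gibbs models are those with rates*

$$\kappa^\circ(n_1,\dots,n_k)=\frac{\prod_{j=2}^{k-1}(\theta+j\alpha)\ \prod_{j=1}^k(1-\alpha)_{n_j-1}}{(\theta+2)_{n_1+\dots+n_k-2}},\tag{2}$$

*where either $0\le\alpha<1$ and $\theta\ge-2\alpha$, or $\alpha<0$ and $-\theta/\alpha\in\{2,3,\dots\}$.*

Aldous' beta-splitting models [1] are the binary cases $\alpha=-1-\beta$, $\theta=2+2\beta$. They include the uniform model ($\beta=-3/2$), the critical model ($\beta=-1$) and the Yule model ($\beta=0$).

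We say that a model is *of type* $(\alpha,\theta)$ if $K^{-1}p^\circ\le p\le Kp^\circ$ for some constant $K$, where $p^\circ$ is the splitting rule of (2). This covers every binary model without erosion whose dislocation measure has a density comparable to $x^\beta(1-x)^\beta$. It also covers the exchangeably labelled versions of Ford's model [13] with $0<\alpha<1$ and of the alpha-gamma model [8] with $0<\gamma\le\alpha<1$. A tree has up to $n-1$ splits, so its law under a model of type $(\alpha,\theta)$ may differ from the Gibbs law by factors exponential in $n$.

Let $T=T_{[n]}$, with $n\ge3$, and let $T^{-i}$ be its restriction to $[n]\setminus\{i\}$. The *resampling chain* picks $i\in[n]$ uniformly and redraws $T$ given $T^{-i}$. Its transition operator $R=n^{-1}\sum_i\mathbb E[\,\cdot\mid T^{-i}]$ is self-adjoint and positive semidefinite. Put

$$\mathcal V(f)=\sum_{i=1}^n\mathbb E\operatorname{Var}(f\mid T^{-i}),\qquad \tau_{\rm rel}=\sup_f\frac{n\operatorname{Var}f}{\mathcal V(f)},\qquad \tau_{\rm LS}=\sup_u\frac{n\operatorname{Ent}(u^2)}{\mathcal V(u)},$$

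where $\operatorname{Ent}f=\mathbb E[f\log f]-\mathbb Ef\log\mathbb Ef$. Let $\tau_{\rm mix}$ be the total variation mixing time from the worst initial tree. Let $\tau_\infty$ be the first $t$ at which

$$d_\infty(t)=\max_{\mathbf x,\mathbf y}\left|\frac{R^t(\mathbf x,\mathbf y)}{\mathbb P(T=\mathbf y)}-1\right|$$

is at most $1/4$, the maximum being over trees of positive probability.

For the uniform model this is the rooted form of the chain of Aldous [2]. He placed its mixing time between $n^2$ and $n^3$ and conjectured the order $n^2$. Schweinsberg [27] proved $\tau_{\rm rel}=O(n^2)$, and Féray and Teyssier [12] recently proved the conjecture by a coupling. The unlabelled chain can be diagonalized [11], and there are diffusion limits on the time scale $n^2$ [14, 19]. Related chains for Ford's and the alpha-gamma trees appear in [24, 28].

These works use insertion rules given by local weights on edges and vertices. In a general Gibbs model, the probability of an insertion is a product along the whole path from the root ([21], Proposition 5). A change near the root then alters the insertion law everywhere. To our knowledge, the order of the relaxation time was not known even for the critical or the Yule model. Our main result is the following.

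**Theorem 2.** *For every model of type $(\alpha,\theta)$, there are $c,C,\zeta\in(0,\infty)$ such that, for all $n\ge3$, each of $\tau_{\rm rel}$, $\tau_{\rm LS}$, $\tau_{\rm mix}$ and $\tau_\infty$ lies between $cn^2$ and $Cn^2$. Moreover,*

$$d_\infty(t)\le\exp\left\{C(n^2/t)^{\zeta}e^{-ct/n^2}\right\}-1\qquad\text{for all }t\ge2,\tag{3}$$

*and there is no cutoff.*

Some hypothesis is needed, since there are consistent models that relax exponentially slowly (Section 5). The reduction behind Theorem 2, however, holds for all models.

For a function $v$ on partitions of $B$, write $\kappa(v)=\sum_{\pi\ne\mathbf 1}\kappa(\pi)v(\pi)$ and $B-i=B\setminus\{i\}$. The *energy of one split* is

$$\mathcal E(v)=\sum_{i\in B}\ \min_{\varphi}\ \sum_{\pi\ne\mathbf 1}\kappa(\pi)\big(v(\pi)-\varphi(\pi|_{B-i})\big)^2,\tag{4}$$

where $\varphi$ ranges over functions on partitions of $B-i$ with $\varphi(\mathbf 1)=v(\mathbf 1)$. For $\#B=s$, let

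$$\widehat C_s=\sup\left\{\frac{\kappa(v^2)}{\mathcal E(v)}:v(\mathbf 1)=0\right\},\qquad C_s=\sup\left\{\frac{\kappa(v^2)}{\mathcal E(v)}:v(\mathbf 1)=0,\ \kappa(v)=0\right\},$$

with $0/0=0$.

Let $\widehat T$ be $T$ with an independent exponential length of rate $\lambda_{\#B}$ on the edge leading to each non-singleton vertex $B$. Lengths add up under restriction. Define $\widehat\tau_{\rm rel}$ as above, with $\widehat T$ in place of $T$. Then $\tau_{\rm rel}\le\widehat\tau_{\rm rel}$.

**Theorem 3.** *For every model and every $n\ge3$,*

$$\tau_{\rm rel}\le n\max_{2\le s\le n}C_s\qquad\text{and}\qquad\widehat\tau_{\rm rel}=n\,\widehat C_n.$$

For Gibbs models this gives explicit constants.

**Theorem 4.** *For the Gibbs model (2), put $b=2\max\{1-\alpha,1+\theta\}$.*

(i) *For all $n\ge3$, $\tau_{\rm rel}\le n(n-1+\theta)/b$.*

(ii) *If $\alpha+\theta>1$, then $\tau_{\rm rel}\sim n^2/b$ as $n\to\infty$.*

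(iii) *If $\alpha+\theta=0$, then $\widehat\tau_{\rm rel}=n(n-1+\theta)/b$ for all $n\ge3$.*

In particular, the continuous-time critical beta-splitting tree [3] has relaxation time exactly $\binom n2$. Up to a time change, this is the tree underlying Neal's Dirichlet diffusion prior [23]. For binary trees with edge lengths, we obtain the order of the relaxation time in general.

**Corollary 5.** *In a binary model, let $q_n(l)$ be the probability that the smaller child of the root has $l$ leaves. Suppose that $q_n(l)>0$ for $1\le l\le n/2$, which excludes only the comb, and put*

$$H_n=\max_{1\le j\le n/2}\ \sum_{l\le j}\frac1{l\,q_n(l)}\ \sum_{j\le l\le n/2}q_n(l).$$

*Then $nH_n/2\le\widehat\tau_{\rm rel}\le8nH_n$. For beta-splitting, $\widehat\tau_{\rm rel}$ has order $n^2$ if $\beta<0$, order $n^2\log n$ if $\beta=0$ and order $n^{2+\beta}$ if $\beta>0$.*

Section 2 proves Theorem 3 by a martingale decomposition in the spirit of Lu and Yau [20]. Sections 3 and 4 establish inequalities for one split, and Section 5 combines them to prove Theorem 2. Section 6 treats Theorem 4 and Corollary 5. Constants $c$ and $C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $\alpha$, $\theta$ and $K$.

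## 2. Reduction to a single split

We first record two properties of (4). It is increasing in the rates. It is also a linear combination, with non-negative coefficients, of squares $(v(\pi)-v(\pi'))^2$, so it decreases when $v$ is composed with a contraction of $\mathbb R$.

The generations of $T$ do not behave well under restriction, because removing a leaf removes a vertex. We repair this by allowing blocks to wait. Fix $0<\varepsilon<1/\lambda_n$. For $B\subset[n]$, define a probability distribution on partitions of $B$ by

$$Q_B(\pi)=\varepsilon\kappa(\pi)\quad(\pi\neq\mathbf 1),\qquad Q_B(\mathbf 1)=1-\varepsilon\lambda_{\#B}.$$

By (1), these distributions are consistent under restriction. Let $X_0=\{[n]\}$, and obtain $X_{d+1}$ by partitioning the blocks $B$ of $X_d$ independently according to $Q_B$. Write $\mathcal F_d=\sigma(X_0,\dots,X_d)$, and let $X^{-i}$ be the process restricted to $[n]-i$.

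The blocks of $X$ form a copy of $T$. Given $T$, a non-singleton vertex $B$ is present for a geometric number of steps with mean $1/(\varepsilon\lambda_{\#B})$. Consistency of the $Q_B$ gives the following property, on which the argument rests:

$$\text{the conditional law of }X^{-i}\text{ given }\mathcal F_d\text{ depends only on }X^{-i}_0,\dots,X^{-i}_d.\tag{5}$$

Let $f$ be a bounded function of $X$ and put $g_d=\mathbb E[f\mid\mathcal F_d]$. Let $B$ be a block of $X_d$ of size $s\ge2$. Freezing $\mathcal F_d$ and the partitions of all other blocks, we can view $g_{d+1}$ as a random function $\gamma=\gamma_{d,B}$ of the partition of $B$. For non-negative $\Phi$, define

$$M[\Phi]=\varepsilon\sum_{d\ge0}\mathbb E\sum_{B\in X_d:\,\#B\ge2}\Phi(\#B,\gamma_{d,B}).$$

Let $\mathcal H_d^i=\sigma(\mathcal F_d,X_{d+1}^{-i})$, and let $s_d^i$ be the size of the block of $X_d$ containing $i$. Given $\mathcal H^i_d$, the only remaining randomness in $X_{d+1}$ is the placement of $i$ in the partition of its block $B$.

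A non-trivial partition of $B-i$ contributes to the mean conditional variance exactly $\varepsilon$ times its contribution to (4). The trivial partition of $B-i$ has two extensions, with probabilities $Q'=1-\varepsilon\lambda_s$ and $Q''=\varepsilon\kappa(s-1,1)$, and $Q'Q''/(Q'+Q'')\ge(1-\varepsilon\lambda_n)Q''$. Hence, for continuous $\psi$ and any $m$,

$$(1-\varepsilon\lambda_n)\,M\big[\phi(s)\,\mathcal E(\psi\circ\gamma)\big]\le\sum_{i,d}\mathbb E\big[\phi(s_d^i)\operatorname{Var}(\psi(g_{d+1})\mid\mathcal H_d^i)\big],\tag{6}$$

where we shall take either $\phi(s)=1$ or $\phi(s)=s\,1_{\{s\le m\}}$.

Finally, let $y(\pi)$ be the fraction of pairs in $B$ that are separated by $\pi$.

**Lemma 6.** (i) *We have*

$$\operatorname{Var}f\le M\big[\kappa((\gamma-\gamma(\mathbf 1))^2)\big],\qquad(1-\varepsilon\lambda_n)M[\mathcal E(\gamma)]\le\sum_i\mathbb E\operatorname{Var}(f\mid X^{-i}).$$

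(ii) *If $f$ is a function of $T$, then $\kappa(\gamma)=\lambda_s\gamma(\mathbf 1)$. If also $f\ge0$, then*

$$\operatorname{Ent}f\le M\Big[\kappa\Big(\gamma\log\frac{\gamma}{\gamma(\mathbf 1)}\Big)\Big],\qquad M\big[s(s-1)\kappa(\gamma y)\big]=n(n-1)\,\mathbb Ef.\tag{7}$$

**Proof.** (i) We have $\operatorname{Var}f=\sum_d\mathbb E\operatorname{Var}(g_{d+1}\mid\mathcal F_d)$. Given $\mathcal F_d$, the blocks are partitioned independently. The Efron–Stein inequality [7] and the bound $\operatorname{Var}_{Q_B}\gamma\le\varepsilon\kappa((\gamma-\gamma(\mathbf 1))^2)$ give the first claim.

For the second, fix $i$ and consider the martingale $h_d=\mathbb E[f\mid\mathcal F_d,X^{-i}]$. It starts at $\mathbb E[f\mid X^{-i}]$ and converges to $f$. Clearly $\mathbb E[h_{d+1}\mid\mathcal F_{d+1}]=g_{d+1}$. By (5), $\mathbb E[h_d\mid\mathcal F_{d+1}]$ is $\mathcal H^i_d$-measurable, so it equals

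$$\mathbb E[h_d\mid\mathcal H_d^i]=\mathbb E[f\mid\mathcal H_d^i]=\mathbb E[g_{d+1}\mid\mathcal H_d^i].$$

Jensen's inequality and orthogonality of martingale increments now give

$$\sum_d\mathbb E\operatorname{Var}(g_{d+1}\mid\mathcal H_d^i)\le\sum_d\mathbb E(h_{d+1}-h_d)^2=\mathbb E\operatorname{Var}(f\mid X^{-i}).$$

Sum over $i$ and apply (6).

(ii) Given $\mathcal F_{d+1}$, the tree $T$ is completed by independent copies of the model on the blocks of $X_{d+1}$. If $B$ has not been split, its eventual split has law $p$. Thus $\gamma(\mathbf 1)=\sum_\pi p(\pi)\gamma(\pi)$, which is the first claim.

It follows that $\gamma$ has $Q_B$-mean $\gamma(\mathbf 1)$, so $\operatorname{Ent}_{Q_B}\gamma=\varepsilon\kappa(\gamma\log(\gamma/\gamma(\mathbf 1)))$. The entropy bound follows from $\operatorname{Ent}f=\sum_d\mathbb E\operatorname{Ent}(g_{d+1}\mid\mathcal F_d)$ and subadditivity of entropy for product measures [7].

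Each ordered pair of leaves is separated exactly once. So the sum of $s(s-1)y$ over all the partitions applied by $X$ is $n(n-1)$. Multiplying by $f$ and taking expectations gives the identity in (7). □

**Proof of Theorem 3.** If $f$ is a function of $T$, then $v=\gamma-\gamma(\mathbf 1)$ satisfies $v(\mathbf 1)=\kappa(v)=0$. Since $T^{-i}$ is a function of $X^{-i}$, Lemma 6 gives

$$(1-\varepsilon\lambda_n)\operatorname{Var}f\le\Big(\max_{2\le s\le n}C_s\Big)\mathcal V(f).$$

Let $\varepsilon\to0$ to obtain the first assertion.

Next, $\widehat C_s$ is non-decreasing in $s$. Indeed, extend $v$ and the minimizers in (4) from $[s]$ to $[s+1]$ by composing with restriction, and use $\varphi=v$ for $i=s+1$. By (1), this preserves $\kappa(v^2)$ and does not increase the energy.

Let $\widehat T_\varepsilon$ be $T$ with lengths equal to $\varepsilon$ times the holding times in $X$. It converges in distribution to $\widehat T$ as $\varepsilon\to0$. For bounded continuous $f$ and $f_1,\dots,f_n$, Lemma 6(i) gives

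$$(1-\varepsilon\lambda_n)\operatorname{Var}f(\widehat T_\varepsilon)\le\widehat C_n\sum_i\mathbb E\big(f(\widehat T_\varepsilon)-f_i(\widehat T_\varepsilon^{-i})\big)^2.$$

Restriction is continuous, so we may let $\varepsilon\to0$. Approximation in $L^2$ then yields $\widehat\tau_{\rm rel}\le n\widehat C_n$.

Conversely, let $v(\mathbf 1)=0$, with minimizers $\varphi_i$ in (4). Let $\Pi$ be the partition of $[n]$ obtained by cutting $\widehat T$ at height $\delta$. Then $\mathbb P(\Pi=\pi)=\delta\kappa(\pi)+O(\delta^2)$ for $\pi\ne\mathbf 1$, and $\Pi|_{[n]-i}$ is a function of $\widehat T^{-i}$. Therefore $\operatorname{Var}v(\Pi)=\delta\kappa(v^2)+O(\delta^2)$, whereas

$$\sum_i\mathbb E\operatorname{Var}(v(\Pi)\mid\widehat T^{-i})\le\sum_i\mathbb E\big(v(\Pi)-\varphi_i(\Pi|_{[n]-i})\big)^2=\delta\mathcal E(v)+O(\delta^2).$$

Let $\delta\to0$ to get $\widehat\tau_{\rm rel}\ge n\widehat C_n$. □

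## 3. Inequalities for the Gibbs rates

In this section the rates are those of (2), with totals $\lambda^\circ_s$. They obey the Chinese restaurant rule [26]: given a non-trivial partition of $m$ elements into $k$ blocks, a new element joins a block of size $n_j$ with probability $(n_j-\alpha)/(m+\theta)$ and starts a block with probability $(\theta+k\alpha)/(m+\theta)$. Also,

$$\lambda^\circ_{m+1}-\lambda^\circ_m=\kappa^\circ(m,1)\asymp m^{-1-\alpha-\theta}.\tag{8}$$

For a non-empty finite set $S$, let $\mu_S$ be the measure on its partitions that equals $\kappa^\circ$ on non-trivial ones. Its value at $\mathbf 1$ depends on the parameters.

- In the *finite case* $\alpha+\theta>0$, put
$$\mu_S(\mathbf 1)=\omega_m=\frac{1+\theta}{\alpha+\theta}\,\frac{(1-\alpha)_{m-1}}{(1+\theta)_{m-1}}\asymp m^{-\alpha-\theta},\qquad m=\#S.$$
Then $\mu_S$ is $(1+\theta)/(\alpha+\theta)$ times the Ewens–Pitman distribution. Both (1) and the restaurant rule extend to the trivial partition.
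- In the *infinite case* $\alpha+\theta\le0$, put $\mu_S(\mathbf 1)=0$ and consider only functions with $v(\mathbf 1)=0$. Here $0\le-\alpha-\theta\le\alpha<1$.

Fix $B$ with $\#B=s\ge2$, write $\mu=\mu_B$, and let $v$ be a function on partitions of $B$. For $S\subset B$, let $v_S(\sigma)$ be the $\mu$-average of $v$ over $\{\pi:\pi|_S=\sigma\}$ if $\mu_S(\sigma)>0$, and $0$ otherwise. Let $a_m$ be the average of $\mu_S(v_S^2)$ over the $m$-subsets $S$ of $B$. Then $a_1\le\dots\le a_s=\mu(v^2)$ and

$$s(a_s-a_{s-1})\le\mathcal E(v),\tag{9}$$

with equality in the infinite case.

Put $b_2=b=2\max\{1-\alpha,1+\theta\}$ and $b_m=m(m-1+\theta)$ for $m\ge3$. Thus $b_2=2(1+\theta)$ in the finite case and $b_2=2(1-\alpha)$ in the infinite case. The sequence $(b_m)$ is increasing and $b_m\asymp m^2$.

The next lemma is an inequality form of the commutation relations of Fulman [15] and Petrov [25]. Its proof resembles the local-to-global estimates of Alev and Lau [4].

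**Lemma 7.** *The quantity $\Lambda_m=b_m(1-a_{m-1}/a_m)$ is non-decreasing in $m$ on the range $\{2\le m\le s:a_m>0\}$.*

**Proof.** Let $2\le m<s$ and $a_m>0$. For $S\subset B$ with $\#S=m+1$, put

$$U_S(\pi)=\frac1{m+1}\sum_{i\in S}v_{S-i}(\pi|_{S-i}).$$

The average of $\mu_S(v_SU_S)$ over $S$ is $a_m$. By Cauchy–Schwarz, $a_m^2\le a_{m+1}\bar a$, where $\bar a$ is the average of $\mu_S(U_S^2)$.

The diagonal terms contribute $a_m/(m+1)$ to $\bar a$. An off-diagonal term has the form $\mu_S(v_{J+i}\,v_{J+j})$, where $J=S\setminus\{i,j\}$ and $J+i=J\cup\{i\}$. We decompose it according to the partition $\sigma$ of $J$, and write $\eta=1/(m+\theta)$.

Suppose $\mu_J(\sigma)>0$. Each of $i$ and $j$ joins one of the blocks of $\sigma$, or none of them. By the restaurant rule, these placements are two draws from a Pólya urn of total weight $m-1+\theta$. The second draw therefore copies the first with probability $\eta$, and is otherwise independent of it with the same law. Hence the contribution of $\sigma$ is at most

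$$(1-\eta)\,\mu_J(\sigma)\,v_J(\sigma)^2+\eta\,\Sigma(\sigma),$$

where $\Sigma(\sigma)$ is the part of $\frac12\big(\mu_{J+i}(v_{J+i}^2)+\mu_{J+j}(v_{J+j}^2)\big)$ that lies over $\sigma$.

It remains to treat $\sigma=\mathbf 1$ in the infinite case. The product then vanishes unless both $i$ and $j$ are separated from $J$. This event has mass $\kappa^\circ(m-1,1)(1+\alpha+\theta)\eta$. So its contribution is at most $(1+\alpha+\theta)\eta\,\Sigma(\mathbf 1)\le\eta\,\Sigma(\mathbf 1)$.

The off-diagonal terms thus have average at most $(1-\eta)a_{m-1}+\eta a_m$. In the infinite case with $m=2$, we have $a_1=0$ and the better bound $(1+\alpha+\theta)\eta a_2$. These terms carry total weight $m/(m+1)$, so in every case

$$\bar a\le a_m-\frac{b_m}{b_{m+1}}(a_m-a_{m-1}).$$

Together with $a_m/a_{m+1}\le\bar a/a_m$, this gives $\Lambda_m\le\Lambda_{m+1}$. □

**Proposition 8.** (i) *If $a_1=0$, then $\mu(v^2)\le\dfrac{b_s}{s\,b}\,\mathcal E(v)$.*

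(ii) *For $1\le m\le s$, $a_s-a_m\lesssim s\mathcal E(v)/m$.*

(iii) *If $v(\mathbf 1)=0$ and $\mu(v^2)=1$, then $\mu(v^2\log^+|v|)\lesssim(1+s\mathcal E(v))^{2/3}$.*

The condition $a_1=0$ always holds in the infinite case. In the finite case it means $\mu(v)=0$. For related inequalities for Petrov's diffusion, see [10].

**Proof.** We may assume $a_s>0$. By (9),

$$a_s\Lambda_s\le(b_s/s)\,\mathcal E(v)\lesssim s\mathcal E(v).$$

(i) If $m$ is the first index with $a_m>0$, then $\Lambda_s\ge\Lambda_m=b_m\ge b$.

(ii) Lemma 7 gives $a_l-a_{l-1}\le a_s\Lambda_s/b_l$. Sum over $m<l\le s$.

(iii) First consider any non-zero $v$ supported on a set of $\mu$-measure at most $\delta\le1$. Take $m=\min\{s,\lceil C_1(1+\sqrt{\Lambda_s})\rceil\}$, with the constant $C_1\ge2$ so large that $b_l\ge2\Lambda_s$ for $m<l\le s$. By Lemma 7,

$$a_m\ge a_s\prod_{m<l\le s}(1-\Lambda_s/b_l)\ge e^{-Cm}a_s.$$

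By (2), every positive atom of $\mu_S$ with $\#S=m$ has mass at least $m^{-Cm}$. Hence

$$a_m\le m^{Cm}\mu(|v|)^2\le m^{Cm}\delta\,a_s.$$

Comparing the two bounds gives $\log(1/\delta)\lesssim m\log m\lesssim(1+\Lambda_s)^{2/3}$, and so

$$(\log(1/\delta))^{3/2}\mu(v^2)\lesssim\mu(v^2)+s\mathcal E(v).\tag{10}$$

Now let $v$ be as in (iii). We truncate as in [5], putting $v_j=\min\{(|v|-2^j)^+,2^j\}$ for $j\ge0$. The support of $v_j$ has measure at most $4^{-j}$. Also $\sum_jv_j^2\le v^2$. Since $\sum_j|v_j(\pi)-v_j(\pi')|\le|v(\pi)-v(\pi')|$, we have $\sum_j\mathcal E(v_j)\le\mathcal E(v)$. On $\{2^{j+1}\le|v|<2^{j+2}\}$ we have $v_j\ge|v|/4$. Applying (10) to each $v_j$ gives

$$\mu\big(v^2(\log^+|v|)^{3/2}\big)\lesssim1+\sum_jj^{3/2}\mu(v_j^2)\lesssim1+s\mathcal E(v).$$

Jensen's inequality for the probability measure $v^2\mu$ completes the proof. □

## 4. Entropy of a tilted split

Consider now a model of type $(\alpha,\theta)$. By (1), $1/\lambda_s$ is the probability that the root split separates two given elements. It follows that $\lambda_s\asymp\lambda_s^\circ$ and $\kappa\asymp\kappa^\circ$. The energies of the two models are therefore comparable, and Proposition 8 holds, up to constants, with the energy of our model.

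The next result uses the constraint found in Lemma 6(ii): a function of the tree can change how a block splits, but not its total splitting rate.

**Proposition 9.** *Let $\#B=s\ge2$, and let $r\ge0$ satisfy $r(\mathbf 1)=1$ and $\kappa(r)=\lambda_s$. Put $D=s\mathcal E(\sqrt r)$ and $\xi=1+(\alpha+\theta)^+$. Then*

$$\kappa(r\log r)\lesssim\min\{D,D^{5/6}\},\qquad\kappa(ry)\gtrsim(1+D)^{-\xi}.\tag{11}$$

**Proof.** Write $u=\sqrt r$ and $N=\mu((u-1)^2)$. For $m\le s$, let $y_m(\pi)$ be the fraction of $m$-subsets of $B$ on which $\pi$ is non-trivial, and put $y_m=y_s$ for $m>s$. Then $0=y_1\le y_2\le\cdots$, and $y_2=y$. A union bound gives $y_m\le my$. Also $\mu(y_m)=\lambda_m^\circ$ for $m\le s$.

In the infinite case, Jensen's inequality gives $a_m\le\mu(v^2y_m)$. So Proposition 8(ii) implies

$$\mu\big(v^2(1-y_m)\big)\lesssim s\mathcal E(v)/m\qquad\text{whenever }v(\mathbf 1)=0.\tag{12}$$

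*Step 1: $N\lesssim\min\{D,\sqrt D\}$.* In the finite case, let $\bar u=\kappa(u)/\lambda_s\in[0,1]$. Then

$$N\lesssim\kappa((u-1)^2)=2\lambda_s(1-\bar u)\le2\lambda_s(1-\bar u^2)=2\min_{z\in\mathbb R}\kappa((u-z)^2)\lesssim\min_{z\in\mathbb R}\mu((u-z)^2)\lesssim D,$$

by Proposition 8(i). Also $N\lesssim\lambda_s\lesssim1$, and the claim follows.

In the infinite case, $N\lesssim D$ by Proposition 8(i). Put $v=(1-u)^+$, so that $s\mathcal E(v)\le D$. Since $\kappa(r-1)=0$,

$$N\lesssim\kappa(|r-1|)=2\kappa((1-r)^+)\le4\kappa(v).$$

Let $m$ run over the powers of $2$ below $s$. By Cauchy–Schwarz and (12),

$$\mu(v)=\sum_m\mu\big(v(y_{2m}-y_m)\big)\lesssim\sum_m\big(D\lambda^\circ_{2m}/m\big)^{1/2}\lesssim\sqrt D.$$

The series converges because (8) gives $\lambda^\circ_m\lesssim m^\alpha(1+\log m)$, with $\alpha<1$.

*Step 2: the entropy bound.* We have $\kappa(r\log r)=\kappa(r\log r-r+1)$ and

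$$0\le r\log r-r+1\lesssim(u-1)^2(1+\log^+|u-1|).$$

If $N=0$, there is nothing to prove. Otherwise, Proposition 8(iii) applied to $(u-1)/\sqrt N$ gives

$$\kappa(r\log r)\lesssim N\big(1+\log^+N+(D/N)^{2/3}\big)\lesssim N+N^{3/2}+N^{1/3}D^{2/3}.$$

By Step 1, each term is at most a constant times $\min\{D,D^{5/6}\}$.

*Step 3: the separation bound.* It suffices to find $l\lesssim1+D$ with

$$\mu(ry_l)\gtrsim l^{-(\alpha+\theta)^+},\tag{13}$$

since $y\ge y_l/l$. If $l\ge s$, then (13) is automatic, because $\mu(ry_s)\asymp\lambda_s\ge1$. So we may assume that the $l$ chosen below is less than $s$. Let $m=\lceil C_2(1+D)\rceil$, with $C_2$ a large constant.

In the infinite case, take $l=2m$ and $z=y_{2m}-y_m$. By (8), $\mu(z)\ge c$. Using $r\ge\frac12-(u-1)^2$, then $z\le1-y_m$ and (12), we get

$$\mu(ry_l)\ge\mu(rz)\ge c/2-CD/m\ge c/4.$$

In the finite case, form the sequence $(a_m)$ from $v=u$. Here $a_s=\mu(r)\asymp1$, so Proposition 8(ii) gives $a_m\ge c$. Separating the trivial partition of each $m$-subset from the others gives

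$$a_m\le\mu(ry_m)+\mu(u)^2/\omega_m.$$

For $m\le l\le s$, write $u=uy_l+u(1-y_l)$. Since $\mu(y_l)\lesssim1$ and $\mu(1-y_l)=\omega_l$, Cauchy–Schwarz gives $\mu(u)^2\lesssim\mu(ry_l)+\omega_l$. Therefore

$$\omega_m\lesssim\mu(ry_l)+\omega_l.$$

As $\omega_m\asymp m^{-\alpha-\theta}$, taking $l$ to be a large constant multiple of $m$ yields (13). □

## 5. Mixing for models of type $(\alpha,\theta)$

We return to the construction of Section 2, with $\varepsilon=1/(2\lambda_n)$ and $f=u^2$, where $u\ge0$ is a function of $T$. We need a counterpart of Lemma 6(i) for $\sqrt\gamma$.

**Lemma 10.** *For every $m>0$, $\ M\big[s\,\mathcal E(\sqrt\gamma)\,1_{\{s\le m\}}\big]\lesssim m\,\mathcal V(u)$.*

**Proof.** Fix $i$, and put $u_i=\mathbb E[u\mid T^{-i}]$ and $Z_d=\mathbb E[(u-u_i)^2\mid\mathcal F_{d+1}]$. By (5), the variable $\mathbb E[u_i^2\mid\mathcal F_{d+1}]^{1/2}$ is $\mathcal H_d^i$-measurable. By Minkowski's inequality, it differs from $\sqrt{g_{d+1}}$ by at most $\sqrt{Z_d}$.

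Let $\chi_d$ be the conditional probability, given $\mathcal H^i_d$, of the placement that $i$ actually takes in $X_{d+1}$. Write the conditional variance as half the mean squared difference between two independent placements. Only distinct placements contribute, so

$$\operatorname{Var}(\sqrt{g_{d+1}}\mid\mathcal H_d^i)\le2\,\mathbb E[(1-\chi_d)Z_d\mid\mathcal H_d^i].$$

By (6), the quantity to be bounded is at most

$$4\sum_i\mathbb E\big[(u-u_i)^2W_i\big],\qquad\text{where }W_i=\sum_ds_d^i\,(1-\chi_d)\,1_{\{s_d^i\le m\}}.$$

It remains to show that $\mathbb E[W_i\mid T]\lesssim m$. Consider a step at which the block of $i$ goes from size $s\ge2$ to size $s'$.

If $s'=1$, then $s(1-\chi_d)\le2(s-s')$. If $2\le s'<s$, then the partition of the other $s-1$ elements is non-trivial. The restaurant rule and $\kappa\asymp\kappa^\circ$ then give

$$1-\chi_d\lesssim\frac{s-s'+\alpha+\theta}{s-1+\theta}\lesssim\frac{s-s'}s.$$

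The differences $s-s'$ telescope, so all steps with $s'<s$ together contribute $O(m)$ to $W_i$.

If $s'=s$, then $1-\chi_d\le2\varepsilon\kappa(s-1,1)$. Given $T$, the expected number of such steps at a vertex of size $s$ is at most $1/(\varepsilon\lambda_s)$. This vertex therefore contributes at most $2s\,p(s-1,1)\le4$ in expectation, by exchangeability. At most $m$ vertices of size at most $m$ contain $i$. □

**Proposition 11.** *Let $\zeta=7+6\xi$. For every function $u$ of $T$ and every $0<\delta\le1$,*

$$\operatorname{Ent}(u^2)\le C_0\,n\mathcal V(u),\qquad\operatorname{Ent}(u^2)\le C_0\big(\delta\,n\mathcal V(u)+\delta^{-\zeta}\,\mathbb Eu^2\big),\tag{14}$$

*where $C_0$ does not depend on $n$.*

**Proof.** Since $\mathcal V(|u|)\le\mathcal V(u)$, we may assume $u\ge0$. By Lemma 6(ii), terms of $M$ with $\gamma(\mathbf 1)=0$ vanish, and otherwise Proposition 9 applies to $r=\gamma/\gamma(\mathbf 1)$. Write $M'[\Phi]=M[\gamma(\mathbf 1)\Phi]$. Then (7) and Lemma 10 read

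$$\operatorname{Ent}(u^2)\le M'[\kappa(r\log r)],\qquad M'[s(s-1)\kappa(ry)]\le n^2\,\mathbb Eu^2,\qquad M'[D\,1_{\{s\le m\}}]\lesssim m\mathcal V(u).$$

The first inequality in (14) follows from $\kappa(r\log r)\lesssim D$, with $m=n$. For the second, we divide the terms into three classes and use (11).

- The terms with $s\le\delta n$ contribute $O(\delta n\mathcal V(u))$, by taking $m=\delta n$.
- The terms with $D\ge\delta^{-6}$ satisfy $\kappa(r\log r)\lesssim D^{5/6}\le\delta D$. They also contribute $O(\delta n\mathcal V(u))$.
- The remaining terms satisfy $\kappa(r\log r)\lesssim\delta^{-5}$ and $s(s-1)\kappa(ry)\gtrsim\delta^{2+6\xi}n^2$. They contribute $O(\delta^{-\zeta}\mathbb Eu^2)$. □

**Proof of Theorem 2.** *Upper bounds.* Proposition 11 gives $\tau_{\rm LS}\le C_0n^2$, and linearization gives $2\tau_{\rm rel}\le\tau_{\rm LS}$. To prove (3), we use Nash's method (see [9]).

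Let $\rho_t=\rho_t^{\mathbf x}$ be the density of $R^t(\mathbf x,\cdot)$ with respect to the law of $T$. Put

$$L_t=\log\mathbb E\rho_t^2\ge0,\qquad G_t=n\mathcal V(\rho_t)/\mathbb E\rho_t^2.$$

Since $0\le R\le I$, we have $\mathbb E\rho_{t+1}^2\le\mathbb E\rho_t^2-\mathcal V(\rho_t)/n$. Hence $L_{t+1}\le L_t-G_t/n^2$.

As $\mathbb E\rho_t=1$, Jensen's inequality gives $\operatorname{Ent}(\rho_t^2)\ge L_t\,\mathbb E\rho_t^2$. So (14) implies $L_t\le C_0G_t$ and $L_t\le C_0(\delta G_t+\delta^{-\zeta})$. When $L_t\ge2C_0$, choose $\delta=(2C_0/L_t)^{1/\zeta}$. In all cases we obtain

$$L_{t+1}\le L_t-cn^{-2}\max\{L_t,L_t^{1+1/\zeta}\}.$$

By convexity, $L_t^{-1/\zeta}$ increases by at least $c/(\zeta n^2)$ at each step. Thus $L_t\le C(n^2/t)^\zeta$, whatever the initial tree. Using this bound for the first half of the steps and geometric decay for the second half, we get

$$L_t\le C(n^2/t)^\zeta e^{-ct/n^2}\qquad\text{for }t\ge1.$$

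By reversibility,

$$\frac{R^{2t}(\mathbf x,\mathbf y)}{\mathbb P(T=\mathbf y)}-1=\mathbb E\big[(\rho^{\mathbf x}_t-1)(\rho_t^{\mathbf y}-1)\big].$$

Cauchy–Schwarz and the monotonicity of $d_\infty$ now give (3). Hence $\tau_{\rm mix}\le\tau_\infty\lesssim n^2$.

*Lower bounds.* For a tree $\mathbf x$, let $F(\mathbf x)$ be the maximum of $\min\{\#A,\#A'\}$ over disjoint vertices $A,A'$. For the restriction to $S$, the same formula holds with $\#(A\cap S)$ and $\#(A'\cap S)$. In particular $F(T)-F(T^{-i})\in\{0,1\}$, so $\mathcal V(F)\le n/4$. We show that $\operatorname{Var}F(T)\gtrsim n^2$ for large $n$.

Let $k$ be a multiple of $6$. By (2) and Stirling's formula, any prescribed pair of sizes for a binary root split of $T_{[k]}$ has probability at least $k^{-C}$. A root split into equal halves gives $F=k/2$. A root split $(k/3,2k/3)$, followed by an equal split of the larger part, gives $F=k/3$. So both values have probability at least $k^{-C}$, for a suitable $C$.

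Let $S$ be a uniform $k$-subset of $[n]$, independent of $T$. The leaves can be ordered so that every vertex of $T$ is an interval. Apply Hoeffding's inequality for sampling without replacement [17] to a bounded number of evenly spaced initial intervals. Except with probability $Ce^{-ck}$, every vertex $A$ then satisfies $|\#(A\cap S)/k-\#A/n|\le1/20$. On that event,

$$|F(T|_S)/k-F(T)/n|\le1/20.$$

Fix $k$ so large that $Ce^{-ck}\le k^{-C}/2$. By consistency, for all $n\ge k$, both of the events

$$\{F(T)/n\ge\tfrac12-\tfrac1{20}\}\qquad\text{and}\qquad\{F(T)/n\le\tfrac13+\tfrac1{20}\}$$

have probability at least $k^{-C}/2$. Hence $\tau_{\rm rel}\gtrsim n^2$. The finitely many smaller $n$ only affect the constants.

The time needed to reach total variation distance $\eta$ is at least $(\tau_{\rm rel}-1)\log(1/(2\eta))$ ([18], Theorem 12.5). This gives the remaining lower bounds. Since $\tau_{\rm mix}\lesssim\tau_{\rm rel}$, it also rules out cutoff. □

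An unrooted cladogram with $n+1$ leaves is a rooted one with $n$ leaves. Allowing the additional leaf to move only adds a non-negative term to $\mathcal V$. Proposition 11 therefore gives the bound (3) for Aldous' original chain as well.

To see that Theorem 2 cannot hold for all models, take the binary rule

$$p(i,j)\propto\sum_{x\in\{1/4,\,1/2,\,3/4\}}x^i(1-x)^j,$$

which is consistent by [21], Proposition 1. Let $f$ indicate that both children of the root have at least $3n/8$ leaves. Its variance is bounded away from zero for large $n$. Removing a leaf changes this indicator only if the smaller child has size $1$ or size within $1$ of $3n/8$. Both events are exponentially unlikely, so $\tau_{\rm rel}\ge e^{cn}$ for large $n$.

## 6. Explicit relaxation times

**Proof of Theorem 4.** (i) If $v(\mathbf 1)=\kappa(v)=0$, then $a_1=0$ in both cases of Section 3. Proposition 8(i) gives $C_s\le b_s/(sb)$. For $s\le n$, this is at most $(n-1+\theta)/b$. Now apply Theorem 3.

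For the other parts, let $Y(\pi)$ be the number of ordered pairs separated by $\pi$. By the restaurant rule, the mean of $Y(\pi)$ given $\pi|_{[n]-i}=\sigma$ is

$$Y(\sigma)+\frac{2\big(Y(\sigma)+(n-1)(\alpha+\theta)\big)}{n-1+\theta}.$$

The average of $Y(\pi|_{[n]-i})$ over $i$ is $(1-2/n)Y(\pi)$. So resampling a uniform element of the partition maps $y$ to

$$\Big(1-\frac{2(1+\theta)}{n(n-1+\theta)}\Big)y+\text{const},\tag{15}$$

and the constant vanishes when $\alpha+\theta=0$.

(iii) If $\alpha+\theta=0$, then $b=2(1+\theta)$. The formula for the conditional mean agrees with the convention $v_S(\mathbf 1)=0$. By (15) and equality in (9), we have $\mathcal E(y)=(nb/b_n)\kappa(y^2)$. So the bound of Proposition 8(i) is attained, and $\widehat C_n=b_n/(nb)$. Theorem 3 gives the result.

(ii) Let $\Pi$ be the root split of $T$ and $f=y(\Pi)$. The law of $\Pi$ is the Ewens–Pitman law conditioned on the event $\{\pi\ne\mathbf 1\}$, whose probability tends to $1$. Under either law, the variance of $y$ converges to $V=\operatorname{Var}(\sum_jP_j^2)>0$, where $(P_j)$ are the Poisson–Dirichlet$(\alpha,\theta)$ frequencies.

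The root split of $T^{-i}$ is $\Pi|_{[n]-i}$, except on an event of probability $p(n-1,1)\asymp n^{-1-\alpha-\theta}=o(n^{-2})$. Predict $f$ by the Ewens–Pitman conditional mean of $y$ given that root split. By (15),

$$\mathcal V(f)/n\le(1+o(1))\,bV/n^2.$$

Hence $\tau_{\rm rel}\ge(1-o(1))n^2/b$, which matches (i). □

Letting $\alpha\to-\infty$ in (i), with $-\theta/\alpha$ fixed, gives $\tau_{\rm rel}\le n/2$ for the recursive coupon collector models. Their exclusion from Theorem 2 is therefore necessary.

**Proof of Corollary 5.** Replace $v$ by the root mean square of its images under permutations of $[n]$. This preserves $\kappa(v^2)$ and, by Minkowski's inequality, does not increase $\mathcal E(v)$. In computing $\widehat C_n$, we may therefore assume that $v$ takes a value $v_j$ depending only on the size $j$ of the smaller block, with $v_0=0$.

Put $m_j=\lambda_nq_n(j)$. Then

$$\kappa(v^2)=\sum_{j\le n/2}m_jv_j^2,\qquad\mathcal E(v)=\sum_{j\le n/2}c_j(v_j-v_{j-1})^2,$$

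where $c_1=m_1$ and, for $j\ge2$,

$$\frac1{c_j}=\frac1{j\binom nj\kappa(j,n-j)}+\frac1{(n-j+1)\binom n{j-1}\kappa(j-1,n-j+1)}.$$

Here $\binom nj\kappa(j,n-j)$ equals $m_j$ if $j<n/2$ and $2m_j$ if $j=n/2$. It follows that $\sum_{l\le j}1/c_l$ lies between $1/2$ and $2$ times $\sum_{l\le j}1/(lm_l)$.

The discrete Hardy inequality [22] states that the best constant $\widehat C_n$ lies between $1$ and $4$ times

$$\max_j\ \sum_{l\le j}\frac1{c_l}\ \sum_{l\ge j}m_l.$$

Thus $H_n/2\le\widehat C_n\le8H_n$, and Theorem 3 applies.

For beta-splitting, $q_n(l)$ is comparable to $l^\beta$ times a factor depending only on $n$, which cancels in $H_n$. So $H_n$ has order $n$, $n\log n$ or $n^{1+\beta}$ according as $\beta<0$, $\beta=0$ or $\beta>0$. □
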